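\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\diag}{\mathrm{Diag}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\meV}{\,\mathrm{meV}}
\newcommand{\BK}{\mathcal{K}}
\numberwithin{equation}{section}

\title{Leptogenesis at the Heavy Level Crossing of SO(10) Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $SO(10)$ see-saw with quark-like Dirac masses and CKM mixing, the
lightest right-handed neutrino generically produces at least $10^5$ times too
little asymmetry. We compute the thermal asymmetry at the crossing of the two
heavier neutrinos, a case that has been either dismissed or left open. Their
large width cancels between production and washout, leaving
$Y_B\approx2\times10^{-10}J\,(M/10^{12}\GeV)$ if the lightest neutrino spares
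the $\tau$ flavour. Quark and neutrino masses fix $M\approx10^{12}\GeV$, and
$J$ is a CP-odd ratio of Majorana masses, generically of order one. We give two
explicit solutions compatible with oscillation data. The first reproduces the
observed asymmetry with a mass splitting of $2\%$, where the known resonant
solution needs $10^{-5}$. With a smaller splitting, it still works for a second
Dirac mass ten times below the charm mass.
\end{abstract}

\section{Introduction}

The excess of matter over antimatter in the universe is measured to
be~\cite{Planck}
\[
Y_{B10}\doteq10^{10}\,\frac{n_B-n_{\bar B}}{s}=0.87 .
\]
Leptogenesis~\cite{FY} traces this number to the decays of the heavy neutrinos
$N_i$ of the see-saw mechanism. In general the see-saw has too many parameters
for this to be a prediction. $SO(10)$ unification removes many of them, by tying
the Dirac masses of neutrinos to those of up quarks. The heavy sector can then
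be reconstructed from the light one.

Nezri and Orloff~\cite{NO} carried out this reconstruction. They found $N_1$ so
light that its decays generically miss the observed value by five orders of
magnitude or more. Three remedies have since been established within the same
framework. The masses $M_1$ and $M_2$ may cross, and agree to about one part in
$10^5$~\cite{AFS}. All three masses may be brought together, by imposing two
complex conditions on the light mass matrix~\cite{compact}. Or the spectrum may
stay hierarchical, while an asymmetry made by $N_2$ survives in a flavour to
which $N_1$ couples weakly~\cite{N2,DR}. This last scenario has been studied
most, usually with a second Dirac mass five times the charm mass~\cite{CD}.

A fourth possibility is that $M_2$ crosses $M_3$ while $N_1$ remains light. It
looks unpromising, because both heavy states then couple with the strength of
the top Yukawa coupling. It was found unsuccessful in~\cite{AFS}, and is listed
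as such in~\cite{DH1}. The latest survey~\cite{DH2} imposes $M_3>2M_2$. It
remarks in a footnote that degenerate solutions may exist, but that they would
require a density matrix calculation including $N_3$. We do this calculation
analytically, and find that the crossing gives the observed asymmetry for the
very Dirac masses and mixings assumed in~\cite{NO}.

Section~\ref{sec:lep} solves the kinetic equations of a nearly degenerate pair,
and follows the resulting charge through the $N_1$ era. Section~\ref{sec:so10}
recalls the $SO(10)$ relations and locates the crossing. In
section~\ref{sec:toy} a two-flavour see-saw gives the asymmetry in closed form,
which section~\ref{sec:res} applies to three families.

\section{Leptogenesis}\label{sec:lep}

We assume that the plasma contains only the Standard Model and three singlets,
with
\begin{equation}
-\mathcal L=\tfrac12M_i\overline{N_i^c}N_i
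 +h_{\alpha i}\,\overline{\ell_\alpha}\,\tilde\Phi N_i+h.c.,
\qquad A\doteq h^\dagger h .
\end{equation}
We write $v=174\GeV$, $g_*=106.75$, and $H(T)=1.66\sqrt{g_*}\,T^2/M_{pl}$.

Let $N_2$ and $N_3$ have mean mass $M$ and splitting
$\Delta M=M_3-M_2\ll M$. Suppose that they couple to a single doublet, which
will turn out to be $\ell_\tau$. In the $(N_2,N_3)$ space, decays into leptons
are described by the rank one matrix
\begin{equation}\label{G}
G=\frac{M}{16\pi}A=\frac\gamma2\,(1+\vec r\cdot\vec\sigma),\qquad
|\vec r\,|=1,\qquad r_1r_2=-\frac{2\,\im(A_{23}^2)}{(\Tr A)^2},
\end{equation}
and decays into antileptons by $G^*$. Here $\gamma$ is the mean width. We define
\[
x=\frac{\Delta M}{\gamma},\qquad K=\frac{\gamma}{H(M)},\qquad z=\frac MT,
\qquad\zeta^2=1-r_2^2 .
\]
Lepton number is nearly conserved when $\zeta$ is small. The regime we shall
need is $K\gtrsim10^3$ and $\zeta\ll\min(1,x)$.

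The asymmetry will freeze at $z\gtrsim8$, where the pair is non-relativistic. We
let the radiation era start at $z\approx4$, since nothing hotter is needed. The
standard density matrix equations (see~\cite{GGK,KST}) then read
\begin{align}
\dot\rho&=-i[\diag(M_2,M_3),\rho]
 -\tfrac12\{G,\rho-n(1+\xi)\}-\tfrac12\{G^*,\rho-n(1-\xi)\},\label{kin1}\\
\dot L&=\Tr G\,[\rho-n(1+\xi)]-\Tr G^*[\rho-n(1-\xi)].\label{kin2}
\end{align}
All densities are divided by the entropy $s$. The matrix $\rho$ is summed over
spins, $n=45z^2\BK_2(z)/2\pi^4g_*$ is the equilibrium abundance of one Majorana
state, and $\BK_\nu$ are Bessel functions. The charge $L$ is $-\Delta_\tau$,
where $\Delta_\alpha\doteq B/3-L_\alpha$. It fixes the chemical potential
\begin{equation}
\xi=\frac{\mu_{\ell_\tau}+\mu_\Phi}{T}=3C\,\frac{sL}{T^3},\qquad
C=\frac{106}{115},
\end{equation}
where the value of $C$ is the one for $T\approx10^{11}\GeV$.\footnote{With the
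$t$, $b$, $\tau$ Yukawa couplings and both sphalerons in
equilibrium~\cite{NNRR}, and $\Delta_e=\Delta_\mu=0$, the constraints give
$\mu_{\ell_\tau}=-13\mu_q$, $\mu_\Phi=-14\mu_q/3$ and
$s\Delta_\tau=115\mu_qT^2/18$. Adding the charm coupling lowers $C$ by $8\%$.}

Put $\rho=n+a+\vec b\cdot\vec\sigma$, and let a prime denote $d/d(\gamma t)$.
Equations (\ref{kin1}) and (\ref{kin2}) become
\begin{equation}\label{comp}
\begin{aligned}
a'&=-a-r_1b_1-r_3b_3-n', & b_1'&=-b_1+xb_2-r_1a,\\
b_3'&=-b_3-r_3a, & b_2'&=-b_2-xb_1+r_2n\xi,
\end{aligned}
\qquad L'=2r_2b_2-2n\xi .
\end{equation}
For $x\ll1$ the two terms of $L'$ nearly cancel. It is therefore safer to follow
$Q\doteq L+2r_2b_2$, which includes the lepton number carried by the pair. It
obeys exactly
\begin{equation}\label{Qexact}
Q'=-2r_2\,x\,b_1-2\zeta^2n\xi .
\end{equation}
The difference between $Q$ and $L$ is Boltzmann suppressed, and is below $1\%$
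for $z>8$.

The homogeneous equations for $(a,\vec b)$ give
$(a^2+\vec b^{\,2})'\le-2(1-\zeta)(a^2+\vec b^{\,2})$. These variables thus
relax within a time $1/\gamma$, whereas $n$ changes over a time $Kz/\gamma$. Up
to relative corrections of order $1/Kz$, we may drop the derivatives of $a$ and
$\vec b$ in (\ref{comp}). To leading order in $\zeta$ this gives
\[
a=-n',\qquad b_1=\frac{r_1n'+x\,r_2\,n\xi}{1+x^2}.
\]
Inserting in (\ref{Qexact}), and neglecting $\zeta^2$ against $1$ and $x^2$, we
get
\begin{equation}\label{eff}
Q'=-2\epsilon\,n'-2w\,n\xi,\qquad
\epsilon=\frac{r_1r_2\,x}{1+x^2},\qquad w=\frac{x^2}{1+x^2}.
\end{equation}
Both coefficients have known counterparts. The asymmetry $\epsilon$ is that
of~\cite{GGK}, and the reduction $w$ of the washout was pointed out
in~\cite{BHJ}. For $x\gg1$ we recover $w=1$ and the usual self-energy
result~\cite{CRV}, $\epsilon=-\im(A_{23}^2)M/(16\pi A_{22}\Delta M)$, with the
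same sign for both states.

Time dilation multiplies $\gamma$ and $\Delta M$ by the same factor
$\BK_1/\BK_2$. Equation (\ref{eff}) then takes the form
\[
\frac{dQ}{dz}=\frac{45\,\epsilon}{\pi^4g_*}\,z^2\BK_1-k\,z^3\BK_1\,Q,\qquad
k\doteq\frac{6C}{\pi^2}\,wK=0.56\,wK .
\]
Let $I(z)=\int_z^\infty t^3\BK_1(t)\,dt$. For $wK\gtrsim10$ the initial
conditions are forgotten, since $e^{-kI(4)}<10^{-3}$. The solution is
\begin{equation}\label{Qinf}
Q_\infty=\frac{15}{2\pi^2g_*C\,z_f}\,\frac{\epsilon}{wK}
=\frac{15}{2\pi^2g_*C\,z_f}\;r_1r_2\,\frac{H(M)}{\Delta M},\qquad
\frac1{z_f}\doteq\int\frac{dz}{z}\,\frac{d}{dz}e^{-kI(z)} .
\end{equation}
The width has disappeared, except in the freeze-out point $z_f$, which depends
on it logarithmically. Indeed $1/z_f$ is the mean of $1/z$ when $kI$ is
exponentially distributed, and $z$ is nearly linear in $\ln kI$. To a few
percent, $z_f$ therefore solves
\begin{equation}\label{zf}
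kI(z_f)=e^{-\gamma_E}=0.56,\qquad
I(z)\approx\sqrt{\frac\pi2}\,z^{5/2}e^{-z}\Big(1+\frac{23}{8z}\Big).
\end{equation}

The charge $\Delta_\tau=-Q_\infty$ must still survive the inverse decays of
$N_1$, at $T\lesssim10^5\GeV$. Define
$K_{1\alpha}=v^2|h_{\alpha1}|^2/M_1m_*$, with $m_*=1.08\meV$. With $z$ now
equal to $M_1/T$,
\begin{equation}\label{N1wash}
\frac{d\Delta_\alpha}{dz}=-\frac{3}{\pi^2}K_{1\alpha}\,z^3\BK_1
\sum_\beta C_{\alpha\beta}\Delta_\beta,\qquad
C_{\alpha\beta}=\frac{2}{711}\,(20+237\,\delta_{\alpha\beta}).
\end{equation}
This matrix holds when all Standard Model couplings are in
equilibrium~\cite{DGGK}. We shall find $K_{1\mu}\gg K_{1e},K_{1\tau}$, which
enforces $\Delta_\mu=-\frac{20}{257}(\Delta_e+\Delta_\tau)$. Eliminating
$\Delta_\mu$ and using $I(0)=3\pi/2$, the surviving fraction of $B-L$ is
\begin{equation}\label{f}
f=\frac{237}{257}\begin{pmatrix}1&1\end{pmatrix}
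\exp\left[-\frac{9}{2\pi}
\begin{pmatrix}0.719K_{1e}&0.052K_{1e}\\0.052K_{1\tau}&0.719K_{1\tau}\end{pmatrix}
\right]\begin{pmatrix}0\\1\end{pmatrix}.
\end{equation}
The decays of $N_1$ add a negligible amount~\cite{NO}. After sphaleron
conversion, the final asymmetry is $Y_B=-\frac{28}{79}fQ_\infty$.

\section{SO(10)}\label{sec:so10}

If the Dirac masses come from scalars in the $\mathbf{10}$ representation, the
neutrino Yukawa matrix is that of the up quarks. As in~\cite{NO}, we take
\[
v\,h=V^\dagger D\,V_R,\qquad V=V_{CKM},\qquad D=\diag(d_1,d_2,d_3),\qquad
y_a\doteq d_a/v ,
\]
with $d_a$ of the size of $m_u$, $m_c$, $m_t$. The light mass matrix is
$PU\kappa\,U^TP$. Here $U$ is the standard lepton mixing matrix,
$\kappa=\diag(\kappa_i)$ contains the masses $m_i=|\kappa_i|$ and the Majorana
phases, and $P$ is a diagonal matrix of free phases. In the basis where the
Dirac matrix is diagonal, the light and heavy mass matrices are
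\begin{equation}\label{MR}
\hat m=W\kappa\,W^T,\qquad M_R=D\,\mathcal B\,D,\qquad
\mathcal B_{ab}\doteq(\hat m^{-1})_{ab}=\sum_i\frac{W_{ai}^*W_{bi}^*}{\kappa_i},
\end{equation}
where $W\doteq VPU$.

\subsubsection*{The heavy crossing}

Generically the $33$ entry dominates $M_R$. The two heavy levels cross when it
is small compared with the $23$ entry~\cite{AFS}, that is near
$\mathcal B_{33}=0$. Any value of $\mathcal B_{33}$ is obtained by choosing
\begin{equation}\label{k1}
\kappa_1=-\frac{W_{31}^{*2}}{S-\mathcal B_{33}},\qquad
S\doteq\frac{W_{32}^{*2}}{\kappa_2}+\frac{W_{33}^{*2}}{\kappa_3}.
\end{equation}

Near the crossing, the first family is removed from the heavy block by a
rotation of the first two singlets that cancels $(M_R)_{13}$. Its angle is
\[
\vartheta=\frac{d_1|\mathcal B_{13}|}{d_2|\mathcal B_{23}|}
\approx\frac{d_1|\hat m_{12}|}{d_2|\hat m_{11}|},
\]
where we used $(\hat m\mathcal B)_{13}=0$. This rotation leaves $(M_R)_{33}$
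untouched, and changes the $22$ and $23$ entries by a fraction of order
$\vartheta^2$. The residual mixing is of order $d_1/d_3$. In our examples
$\vartheta\lesssim3d_1/d_2$. After a rephasing, the heavy block is thus
\begin{equation}\label{block}
\mathcal M=\begin{pmatrix}\mu_2&M\\M&\mu_3\end{pmatrix},\qquad
M=d_2d_3|\mathcal B_{23}|,\qquad|\mu_a|=d_a^2|\mathcal B_{aa}| .
\end{equation}
Its largest coupling $y_3$ is to the doublet $\sum_\alpha V_{3\alpha}\ell_\alpha$,
which is $99.8\%$ $\ell_\tau$. This is the situation of section~\ref{sec:lep}.

The inverse matrix $M_R^{-1}=D^{-1}\hat mD^{-1}$ is still dominated by its $11$
entry, so that its first column gives the eigenvector $N_1$. Again up to
$O(\vartheta^2)$,
\begin{equation}\label{K1}
M_1=\frac{d_1^2}{|\hat m_{11}|},\qquad
K_{1\alpha}=\frac{|u_\alpha|^2}{|\hat m_{11}|\,m_*},\qquad
u_\alpha\doteq\sum_iU_{\alpha i}\,\kappa_i\,W_{1i}.
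\end{equation}
Finally, writing $\hat m_{11}$ as a cofactor of $\mathcal B$ gives
$|\mathcal B_{23}|^2=|\hat m_{11}|/m_1m_2m_3$ at the crossing.

\subsubsection*{Experimental inputs}

We keep the CKM matrix used in~\cite{NO}, with $s_{12}=0.223$, $s_{23}=0.041$,
$s_{13}=0.0036$ and a phase of one radian. For the leptons we take
\[
\sin^2\theta_{12}=0.308,\qquad\sin^2\theta_{13}=0.0222,\qquad
\sin^2\theta_{23}=0.47 .
\]
These lie within $1\sigma$ of the NuFIT-6.1 values for normal
ordering~\cite{nufit}, as quoted in~\cite{DH2}. The same fit gives
$\Delta m^2_{21}=75.3\pm1.0\meV^2$ and $\Delta m^2_{31}=2511\pm21\meV^2$. The
Dirac phase $\delta$ is poorly known. A recent analysis prefers a value close to
$\pi$, and disfavours maximal CP violation at about $2\sigma$~\cite{fit26}. We
shall treat both cases.

\section{Toy see-saw (2 flavours)}\label{sec:toy}

Consider the block (\ref{block}) alone, with Yukawa matrix $\diag(y_2,y_3)$. We
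need $\Delta M$, $r_1r_2$ and $\zeta$. Each follows from an exact identity, so
that no expansion is made around degenerate eigenvalues.

First, the eigenvalues of $\mathcal M^\dagger\mathcal M$ satisfy
\[
(M_3^2-M_2^2)^2=4M^2|\mu_2^*+\mu_3|^2+(|\mu_2|^2-|\mu_3|^2)^2 .
\]
Since $\big||\mu_2|-|\mu_3|\big|\le|\mu_2^*+\mu_3|$, we have
$\Delta M=|\mu_2^*+\mu_3|$ with a relative error of order $|\mu_a|^2/M^2$,
however small the splitting.

Second, the familiar CP invariant
$\im\,\Tr[A\mathcal M^\dagger\mathcal M\mathcal M^\dagger A^T\mathcal M]$
\cite{inv} can be evaluated in two bases. In the mass basis it is
$M_2M_3(M_3^2-M_2^2)\,\im(A_{23}^2)$. In the Dirac basis it is
$\sum_{ab}y_a^2y_b^2\,T_{ab}$, with
$T_{ab}=\im[(\mathcal M^\dagger\mathcal M\mathcal M^\dagger)_{ab}\mathcal M_{ba}]$.
The matrix $T$ is symmetric, its rows sum to zero, and
$T_{33}=M^2\,\im(\mu_2\mu_3)$. Hence
\begin{equation}\label{inv}
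M_2M_3(M_3^2-M_2^2)\,\im(A_{23}^2)=(y_3^2-y_2^2)^2M^2\,\im(\mu_2\mu_3).
\end{equation}
Neglecting $y_2$ and using (\ref{G}), this gives
$r_1r_2=-\im(\mu_2\mu_3)/M\Delta M$.

Third, the couplings of the mass eigenstates are $y_3(V_R)_{3i}$, so that
$\zeta=|(V_RV_R^T)_{33}|$. We have
$\mathcal M^\dagger=V_R\diag(M_i)V_R^T$ and
$\mathcal M^{-1}=V_R\diag(1/M_i)V_R^T$, and therefore
$(M_2+M_3)V_RV_R^T=\mathcal M^\dagger+M_2M_3\mathcal M^{-1}$. The $33$ entry
yields
\begin{equation}\label{zeta}
\zeta\le\frac{|\mu_2|+|\mu_3|}{M_2+M_3}.
\end{equation}

Substituting in (\ref{Qinf}), we reach the central formula
\begin{equation}\label{main}
Y_B=\frac{28}{79}\,\frac{15\,f}{2\pi^2g_*C\,z_f}\,\frac{H(M)}{M}\,J,\qquad
J\doteq\frac{\im(\mu_2\mu_3)}{|\mu_2^*+\mu_3|^2},
\end{equation}
or numerically
\begin{equation}\label{mainnum}
Y_{B10}=38.5\,\frac{fJ}{z_f}\,\frac{M}{10^{12}\GeV}.
\end{equation}
It holds for $wK\gtrsim10$ and $\zeta\ll\min(1,x)$, with $\gamma=y_3^2M/16\pi$
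and $K=d_3^2/2Mm_*$.

The proportionality of $Y_B$ to $M/M_{pl}$ was noticed in the inverse
see-saw~\cite{Agashe}, where it obstructs leptogenesis at the TeV scale. Here
the scale is not ours to choose. With two flavours, $\mathcal B_{33}=0$ and the
determinant of $\mathcal B$ imply
\[
M=\frac{d_2d_3}{\sqrt{m_2m_3}}\approx2\times10^{12}\GeV
\]
for $d_2=0.4\GeV$, $d_3=100\GeV$ and the solar and atmospheric masses. With
$z_f\approx15$, equation (\ref{mainnum}) gives $Y_{B10}\approx5fJ$.

Three lessons carry over to three families:
\begin{enumerate}
\item The large Yukawa coupling is harmless, because it drops out of the ratio
of source to washout.
\item Quark masses put $M$ where the observed asymmetry needs only
$fJ\approx0.2$. This requires no cancellation between $\mu_2$ and $\mu_3$. For
a given ratio $R=|\mu_3/\mu_2|$, varying their phase lets $J$ take any value up
to $R/|R^2-1|$, with either sign.
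\item More asymmetry is available at smaller splitting. Writing
$\mu_3=-\mu_2^*+\Delta M\,e^{i\psi}\mu_2^*/|\mu_2|$, we have
$J=|\mu_2|\sin\psi/\Delta M$. The growth continues below $\Delta M=\gamma$, at
least until $wK\approx10$.
\end{enumerate}

\section{Results with 3 flavours}\label{sec:res}

It remains to show that the measured oscillation parameters allow the crossing
together with a sizeable $f$. We do so by construction. We choose $\delta$,
$P=\diag(e^{i\varphi},1,1)$, $\kappa_2$ and $\kappa_3$, compute $\kappa_1$ from
(\ref{k1}) with $\mathcal B_{33}=0$, and check the squared mass differences.
For the two choices of table~\ref{tab:points}, the mixing matrices are
\begin{align*}
W_{\rm I}&=\begin{pmatrix}
0.5252+0.5334i&0.5439+0.3584i&0.0592+0.1091i\\
-0.5183-0.0315i&0.4728-0.0210i&0.7112-0.0255i\\
0.4027+0.0890i&-0.5902+0.0588i&0.6915+0.0007i\end{pmatrix},\\[4pt]
W_{\rm II}&=\begin{pmatrix}
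0.3897-0.6583i&0.4535-0.4367i&0.0693+0.1168i\\
-0.3967+0.1501i&0.5540+0.1001i&0.7089-0.0272i\\
0.4846-0.0061i&-0.5355-0.0046i&0.6916+0.0007i\end{pmatrix}.
\end{align*}
The rest of the table follows by substitution in (\ref{MR}), (\ref{k1}),
(\ref{K1}) and (\ref{f}), and does not depend on the Dirac masses. Both points
reproduce the two mass differences within $1\sigma$. At point I the coupling of
$N_1$ to $\ell_\tau$ almost vanishes. At point II it does not, and only $5\%$
of the charge survives.

\begin{table}[ht]
\centering
\begin{tabular}{l|c|c}
&point I&point II\\\hline
$\delta,\ \varphi$&$-90^\circ,\ 40^\circ$&$180^\circ,\ -55^\circ$\\
$\kappa_2,\ \kappa_3$&$9.4\,e^{i\pi/5},\ 50.2$&$13.2\,i,\ 51.1$\\\hline
$S$&$0.04354-0.01561i$&$0.00898-0.02174i$\\
$\kappa_1$&$-3.661+0.333i$&$-3.582-9.321i$\\
$\Delta m^2_{21},\ \Delta m^2_{31}$&$74.8,\ 2507$&$74.5,\ 2511$\\
$\sum m_i,\ |m_{ee}|$&$63,\ 2.3$&$74,\ 2.7$\\
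$|\mathcal B_{22}|,\ |\mathcal B_{23}|$&$0.0438,\ 0.0407$&$0.0198,\ 0.0288$\\
$|\hat m_{11}|$&$2.88$&$5.58$\\
$|u_e|,\ |u_\mu|,\ |u_\tau|$&$2.52,\ 8.80,\ 0.10$&$3.81,\ 12.05,\ 3.99$\\
$K_{1e},\ K_{1\mu},\ K_{1\tau}$&$2.05,\ 24.9,\ 0.003$&$2.41,\ 24.1,\ 2.64$\\
$f$&$0.86$&$0.050$
\end{tabular}
\caption{Two points on the heavy crossing, in the appropriate powers of meV. The
first two lines are inputs.}\label{tab:points}
\end{table}

We now switch on $\mu_3$. The values needed below correspond to
$|\mathcal B_{33}/S|<2\times10^{-4}$. By (\ref{k1}) they move $\kappa_1$ by the
same fraction, so table~\ref{tab:points} is unaffected and $\mu_3$ is a free
complex parameter. Taking $\psi=\pi/2$ in (\ref{mainnum}), the observed
asymmetry is obtained for
\begin{equation}\label{split}
\frac{\Delta M}{M}=\frac{38.5\,f}{0.87\,z_f}\,
\frac{d_2^2\,|\mathcal B_{22}|}{10^{12}\GeV}.
\end{equation}
Table~\ref{tab:Y} gives the solutions of (\ref{split}) and (\ref{zf}).

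\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c|c|c|c}
point&$d_2,\ d_3$ (GeV)&$M$ (GeV)&$K$&$z_f$&$\Delta M/M$&$x$&$J$&
$Y^{\rm top}_{B10}$\\\hline
I&$0.42,\ 57$&$9.8\times10^{11}$&$1540$&$14.4$&$2.0\times10^{-2}$&$9.5$&$0.39$&$180$\\
I&$0.40,\ 100$&$1.6\times10^{12}$&$2840$&$15.0$&$1.8\times10^{-2}$&$2.7$&$0.24$&$73$\\
I&$0.25,\ 75$&$7.6\times10^{11}$&$3410$&$15.1$&$6.9\times10^{-3}$&$1.9$&$0.52$&$56$\\
I&$0.04,\ 100$&$1.6\times10^{11}$&$28400$&$10.1$&$2.6\times10^{-4}$&$0.040$&$1.6$&$2.3$\\
II&$0.42,\ 57$&$6.9\times10^{11}$&$2180$&$11.9$&$6.5\times10^{-4}$&$0.30$&$7.8$&$5.7$
\end{tabular}
\caption{Parameters giving $Y_{B10}=0.87$, for $d_1\approx1$ MeV. The last
column is the asymmetry obtained if the splitting is instead reduced to
$wK=10$, where $z_f=8.1$.}\label{tab:Y}
\end{table}

The first line uses one third of the quark masses, which is the prescription
of~\cite{NO}. The observed asymmetry is reached with a splitting of $2\%$ and
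$|\mu_3/\mu_2|=2.8$. Any ratio between $0.35$ and $2.9$ also works, for a
suitable phase. Since the splitting is almost ten widths, this solution does not
depend on how the resonance is regulated: ordinary Boltzmann equations apply.

The second line uses the reference masses of~\cite{AFS,DH2}, and the third uses
values typical of the unification scale. In the fourth line $d_2$ is ten times
below the reference charm mass. Here the width is 25 times the splitting, and
the factor $w$ is essential. At fixed $wK$, equation (\ref{mainnum}) depends on
the Dirac masses only through their ratio, and at point I
\begin{equation}\label{top}
Y^{\rm top}_{B10}\approx2.9\times10^{5}\,(d_2/d_3)^{3/2}.
\end{equation}
The last line shows that $\delta=\pi$ is also allowed, at the price of a partial
cancellation in $\mu_2^*+\mu_3$.

Let us now estimate what has been left out.
\begin{itemize}
\item \emph{Expansion parameters.} Throughout table~\ref{tab:Y}, $1/Kz$ is below
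$10^{-3}$, while $\vartheta^2$ and $\zeta^2/x^2$ are at most about $1\%$.
Vertex corrections are of relative order $\Delta M/M$ or $\gamma/M$. The unequal
Boltzmann factors of the two states, with $\Delta M/T\lesssim0.3$, compensate at
first order. Relativistic and thermal corrections go as powers of
$1/z_f\approx0.1$.
\item \emph{The coupling $y_2$.} It adds about $y_2^2/y_3^2$ to $w$, a change of
at most $1\%$. It also feeds the second doublet, at the rate
$(y_2/y_3)^2(k/w)z^3\BK_1Q$. Integrating from $z=4$ with
$Q\approx Q_\infty z_f/z$ gives a charge of about $0.2\,Q_\infty$ or less. This
charge is $95\%$ muonic and is erased by $N_1$. Its electron part and its
spectator coupling to $\Delta_\tau$ change $Y_B$ by a few percent.
\item \emph{Flavour leakage.} The $\tau$ Yukawa interaction projects out the
muon component of the third doublet. The fraction lost is at most of order
$|V_{32}|^2\Gamma_\tau/H$, with $\Gamma_\tau/H\lesssim10^{12}\GeV/T$. This is
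$3\%$ in the first line and $20\%$ in the fourth.
\item \emph{Off-shell $\Delta L=2$ scattering.} With the rate of~\cite{BDP}, the
washout exponent after freeze-out is
$0.19\,(M/10^{10}\GeV)\sum_i(m_i/\mathrm{eV})^2/z_f$, which is below $1\%$.
\item \emph{Running.} Light masses are some $25\%$ larger at the scale $M$. This
amounts to dividing each $d_a^2$ by the same factor, and to raising the
$K_{1\alpha}$ by a similar one. The latter lowers $f$ by at most a factor of
about 2 at point II, and hardly at all at point I.
\end{itemize}
The splittings in table~\ref{tab:Y} are thus uncertain by some tens of percent
at point I, and by a factor of about 2 at point II. The existence of the
solutions is not at stake, because a change of normalisation is absorbed in
$\Delta M$. The last column shows the room available, which is a factor of 200
in the first line.

The crossing also constrains the light spectrum. It requires the three lengths
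$|W_{3i}|^2/m_i$ to form a triangle. The $3\sigma$ ranges quoted in~\cite{DH2}
give $|U_{\tau1}|\ge0.256$ and $|U_{\tau3}|\ge0.636$. The third row of $V$ is
within $2.4^\circ$ of the $\tau$ direction, so $|W_{31}|^2\ge0.046$ and
$|W_{33}|^2\ge0.36$ for any $P$. For normal ordering it follows that
\[
m_1\ge\frac{|W_{31}|^2}{|W_{32}|^2/m_2+|W_{33}|^2/m_3}\gtrsim0.6\meV .
\]
For inverted ordering we get $m_3/m_1\ge|W_{33}|^2/(1-|W_{33}|^2)\ge0.56$. This
means $\sum m_i\gtrsim0.15$ eV, above the cosmological bound of
$0.12$ eV~\cite{Planck}.

\section{Conclusions and perspectives}

We have computed thermal leptogenesis at the crossing of the two heavy
right-handed neutrinos of the $SO(10)$ see-saw. The result is the closed formula
(\ref{main}), valid whether the splitting is larger or smaller than the width.
With the Dirac masses and CKM mixing for which $N_1$ falls short by five orders
of magnitude, it gives the observed asymmetry for a splitting of $2\%$, and up
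to 200 times more for smaller ones. The order of magnitude is set by
$m_cm_t/(m_\nu M_{pl})$. The solution needs normal ordering and a reheating
temperature of a few $10^{11}\GeV$.

The crossing is a special place in the space of low-energy parameters. In our
first example, one complex combination of them cancels to about
$(\Delta M/M)(d_2/d_3)\approx10^{-4}$, which explains why random scans rarely
reach it. In terms of the Lagrangian, however, this example involves no
cancellation. The masses $\mu_2$ and $\mu_3$ are comparable, and both are a few
percent of $M$ or less. Their smallness is radiatively stable, because the
two-flavour see-saw conserves a lepton number when they vanish. We have not
derived this pattern from a complete $SO(10)$ model that also fits the charged
fermions. Nor have we mapped the whole allowed region, or integrated the kinetic
equations numerically. These are the natural next steps.

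Our conclusion differs from that of Akhmedov, Frigerio and
Smirnov~\cite{AFS}, who identified both crossings. They noticed that the decay
asymmetries of the heavy pair are of order $d_2/d_3$, and considered its
non-thermal production. But their treatment had no lepton flavours, so that a
thermal asymmetry was always erased by $N_1$. Their successful case is the light
crossing, with $\Delta M/M\lesssim10^{-5}$. It requires $\hat m_{11}/\hat m_{12}$
to be set to a precision $10^{-5}d_1/d_2\approx3\times10^{-8}$, more than three
orders of magnitude finer than in our first example. The compact spectrum
of~\cite{compact} lies on the heavy crossing too, but needs
$\mathcal B_{23}\approx0$ as well, in order to lift $M_1$ above $10^9\GeV$. Here
$M_1$ stays at a few $10^5\GeV$.

The escape of the asymmetry through the $\tau$ flavour is the idea
of~\cite{N2,DR}, and the kinetic ingredients come from~\cite{GGK,BHJ,Agashe}.
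What we add is their application to the heavy pair of $SO(10)$, and the explicit
solutions. Hierarchical $N_2$ leptogenesis is usually studied at
$d_2\approx2\GeV$~\cite{CD}, and to our knowledge has no reported solution below
$d_2\approx0.4\GeV$~\cite{DR}. The heavy crossing works at $0.04\GeV$. This
settles the question left open in~\cite{DH2}: solutions with
$M_2\approx M_3\approx10^{12}\GeV$ exist, and they need no departure from
quark-lepton symmetry.

\begin{thebibliography}{99}
\bibitem{Planck} Planck Collaboration, Astron.\ Astrophys.\ 641 (2020) A6.
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B 174 (1986) 45.
\bibitem{NO} E.~Nezri and J.~Orloff, \emph{Neutrino oscillations v.s.\
leptogenesis in SO(10) models}, hep-ph/0004227.
\bibitem{AFS} E.~Kh.~Akhmedov, M.~Frigerio and A.~Yu.~Smirnov, hep-ph/0305322;
M.~Frigerio, hep-ph/0312023.
\bibitem{compact} F.~Buccella, D.~Falcone, C.~S.~Fong, E.~Nardi and
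G.~Ricciardi, arXiv:1203.0829.
\bibitem{N2} P.~Di Bari, hep-ph/0502082; O.~Vives, hep-ph/0512160.
\bibitem{DR} P.~Di Bari and A.~Riotto, arXiv:0809.2285 and arXiv:1012.2343.
\bibitem{CD} M.~Chianese and P.~Di Bari, arXiv:1802.07690.
\bibitem{DH1} P.~Di Bari and X.~Hu, \emph{Impact of flavour coupling on
SO(10)-inspired leptogenesis}, arXiv:2507.06144.
\bibitem{DH2} P.~Di Bari and X.~Hu, \emph{Extended SO(10)-inspired
leptogenesis}, arXiv:2611.16604; see footnote 5.
\bibitem{GGK} B.~Garbrecht, F.~Gautier and J.~Klari\'c, arXiv:1406.4190.
\bibitem{KST} J.~Klari\'c, M.~Shaposhnikov and I.~Timiryasov, arXiv:2103.16545.
\bibitem{NNRR} E.~Nardi, Y.~Nir, E.~Roulet and J.~Racker, hep-ph/0601084.
\bibitem{BHJ} S.~Blanchet, T.~Hambye and F.-X.~Josse-Michaux, arXiv:0912.3153.
\bibitem{CRV} L.~Covi, E.~Roulet and F.~Vissani, hep-ph/9605319.
\bibitem{DGGK} M.~Drewes, B.~Garbrecht, D.~Gueter and J.~Klari\'c,
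arXiv:1606.06690.
\bibitem{nufit} I.~Esteban et al., \emph{Lessons from the first JUNO results},
arXiv:2601.09791.
\bibitem{fit26} \emph{Global fit analysis of neutrino oscillations in the JUNO
era}, arXiv:2612.18488.
\bibitem{inv} A.~Pilaftsis, hep-ph/9707235; G.~C.~Branco, T.~Morozumi,
B.~M.~Nobre and M.~N.~Rebelo, hep-ph/0107164.
\bibitem{Agashe} K.~Agashe, P.~Du, M.~Ekhterachian, C.~S.~Fong, S.~Hong and
L.~Vecchi, arXiv:1804.06847 and arXiv:1812.08204.
\bibitem{BDP} W.~Buchm\"uller, P.~Di Bari and M.~Pl\"umacher, hep-ph/0401240.
\end{thebibliography}

\end{document}
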